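\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\eff}{_{\mathrm{eff}}}
\newcommand{\vecl}{\operatorname{vecl}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{A short proof of efficiency in sufficient dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ma and Zhu (2013) states that the efficient score equation, with kernel estimators in place of its unknown functions, yields a semiparametrically efficient estimator of the central subspace. We give a short and complete proof for the same estimator and the whole original range of bandwidths. One elementary inequality controls both stochastic remainders. It is applied once after redrawing a covariate vector and once after redrawing a response. The kernel estimators are never expanded in the parameter, and neither $U$-statistics nor sample splitting is used. We add two regularity conditions that are missing from the original statement, and show that the statement fails if either is dropped.
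\end{abstract}

\section{Introduction}

Suppose that a scalar response $Y$ is independent of a $p$-dimensional covariate $x$ given $\beta\T x$, where $\beta$ is a $p\times d$ matrix and $d<p$. The smallest column space with this property is the central subspace \cite{Cook}. Its estimation goes back to Li \cite{Li}. Methods based on the conditional density of $Y$ include the efficient single index estimator of Delecroix, H\"ardle and Hristache \cite{DHH} and the multiple index estimator of Xia \cite{Xia}.

Ma and Zhu \cite{MZ}, building on \cite{MZ12}, derived the efficient score for $\beta$ and proposed to solve the corresponding equation with kernel estimators plugged in. Their main result, Theorem 2 of \cite{MZ}, is that the solution attains the efficiency bound. Its proof is left to a supplement, which they describe as an outline. We have not had access to that supplement and use nothing from it. Luo, Li and Yin \cite{LLY} extend the construction to statistical functionals and refer to \cite{MZ} for the asymptotics. Zhao, Ma and Lu \cite{ZML} prove an analogue for censored data. They use convergence rates for the kernel estimators and for their derivatives, under smoothness conditions imposed at every value of $\beta$.

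The result is more delicate than it looks. The estimated score is a ratio of local linear fits, evaluated at the observations from which it was computed. The fits use one estimated index and are evaluated at another. Moreover, the densities are bounded away from zero on compact supports, so the usual second order bias rates fail near the boundary. Multiplying two uniform error bounds therefore does not finish the proof.

In this paper we replace the expansion of the kernel estimators by two observations. First, the efficient score is a product of two factors, and each factor can be centered by redrawing one part of one observation. Such a redraw has little effect on the rest of the sum. A short inequality turns this into tail bounds strong enough for a union bound over both estimated indices. Second, the estimated derivative of the conditional density integrates to zero exactly, at the boundary as well as inside. This makes a crude uniform rate for the density estimator sufficient.

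The inequality is a variant of the exchangeable pair inequality of Chatterjee \cite{Chatterjee}, who also combines resampling of one coordinate with a grid argument. Using conditional independence to control the two cross terms in a product of residuals is an idea of Shah and Peters \cite{SP}. Xu et al.\ \cite{Xu} condition on the indices in a related way under a Gaussian design. Schick \cite{Schick} and Chen, Syrgkanis and Austern \cite{CSA} avoid sample splitting by controlling the effect of single observations. Our contribution is to combine these ideas into a proof that is uniform in the two indices and valid up to the boundary.

The conditions printed in \cite{MZ} say nothing about smoothness in $y$ or about the shape of the supports. Read literally, the theorem is false for both reasons. We therefore prove it with two further conditions, (D1) and (D2) below. The estimator, the kernel, the bandwidths and the conclusion are unchanged.

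Section \ref{secsemi} recalls the model and its efficient score. Section \ref{seceff} describes the estimator and states the theorem. Section \ref{secex} shows why the two further conditions are present, and Section \ref{secdisc} is a brief discussion. The proofs are in the Appendix, where Sections A.1--A.4 form the main argument.

\section{The semiparametric formulation}\label{secsemi}

\subsection{Parameterization and notation}

As in \cite{MZ}, the upper $d\times d$ block of $\beta$ is the identity, and $\vecl(\beta)$ stacks the columns of the lower block. Let $\beta_0$ be the true value, let $u=\beta_0\T x$, and let $z$ consist of the last $p-d$ coordinates of $x$. The linear map $x\mapsto(u,z)$ has determinant one, and we identify $x$ with $(u,z)$. Write $f(u,z)$ and $f_u(u)$ for the densities of $x$ and $u$, and $\cX$ and $\cU$ for their supports. The conditional density of $Y$, called $\eta_2$ in \cite{MZ}, is $\eta(y,u)$. A prime denotes differentiation in $u$. Put
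\[
s=\eta'/\eta,\qquad m(u)=E(z\mid u),\qquad \xi=z-m(u).
\]
The sample $\cD$ consists of $n$ independent copies $(x_i,Y_i)$ of $(x,Y)$.

\subsection{Efficient score}

The score for $\vecl(\beta)$ is $s(Y,u)\otimes z=s\otimes\xi+s\otimes m(u)$. We have
\begin{equation}\label{center}
E\{s(Y,u)\mid x\}=0,\qquad E(\xi\mid Y,u)=0 .
\end{equation}
A nuisance score is the sum of a function of $x$ and a function of $(Y,u)$, so $s\otimes\xi$ is orthogonal to all nuisance scores. Each component $g$ of $s\otimes m(u)$ is itself a nuisance score, namely that of the path $t\mapsto\eta(1+tg)$. Hence the efficient score and information are, as found in \cite{MZ},
\[
S\eff=s(Y,u)\otimes\xi,\qquad J=E(S\eff S\eff\T).
\]
If $J$ is nonsingular, any estimator satisfying
\begin{equation}\label{linear}
\sqrt n\,\vecl(\wh\beta-\beta_0)=J^{-1}Z_n+o_p(1),\qquad Z_n=n^{-1/2}\sum_{i=1}^n s(Y_i,u_i)\otimes\xi_i,
\end{equation}
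is regular and efficient \cite[Lemmas 25.23 and 25.25]{vdV}.

\section{The efficient estimator}\label{seceff}

\subsection{The algorithm}

For a parameter value $\alpha$, put $w_j=\alpha\T x_j$. The double kernel estimators $\wh\eta(y,v)$ and $\wh\eta'(y,v)$ of \cite{FYT} are the values of $a_0$ and $a_1$ that minimize
\[
\sum_{j=1}^n\{K_b(Y_j-y)-a_0-a_1\T(w_j-v)\}^2K_{h_y}(w_j-v).
\]
Thus $\wh\eta'$ is the fitted slope. Define
\[
\wh s_\alpha(y,v)=\frac{\wh\eta'(y,v)}{\wh\eta(y,v)},\qquad
\wh m_\alpha(v)=\frac{\sum_jK_{h_x}(w_j-v)z_j}{\sum_jK_{h_x}(w_j-v)},
\]
and
\[
\Psi(\alpha,\beta)=n^{-1/2}\sum_{i=1}^n\wh s_\alpha(Y_i,\beta\T x_i)\otimes\{z_i-\wh m_\alpha(\beta\T x_i)\}.
\]
The algorithm of \cite{MZ} starts from a root-$n$ consistent estimator $\wt\beta$, which may be computed from the same sample, and solves $\Psi(\wt\beta,\beta)=0$.

\subsection{Conditions and main result}

The first five conditions correspond to those of \cite{MZ} and keep their labels.

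\begin{itemize}
\item[(B1)] (\textit{The conditional density}). For $u$ in a neighborhood of $\cU$, the density $\eta(\cdot,u)$ has support $\cY$, on which it is bounded away from zero and infinity. Its first two derivatives in $u$ are bounded and are continuous in $u$. The matrix $J$ is nonsingular.

\item[(B2)] (\textit{The bandwidths}). We have $h_x,h_y,b\to0$, $nh_y^{d+2}b\to\infty$ and
\[
n^{1/2}\{h_x^2+(nh_x^d)^{-1/2}\}\{h_y^2+b^2+(nh_y^{d+2}b)^{-1/2}\}\to0 .
\]

\item[(C1)] (\textit{The covariates}). The set $\cX$ is compact. On their supports, $f$ and $f_u$ are bounded away from zero and infinity and have bounded derivatives up to order two.

\item[(C2)] (\textit{The regression function}). The derivative of $m$ is bounded and continuous on $\cU$.

\item[(C3)] (\textit{The kernel}). The kernel $K$ is a symmetric Lipschitz density with support $[-1,1]$, and $K_h(t)=K(t/h)/h$. The product kernel is used in $d$ dimensions.
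\end{itemize}

We take the bounds on derivatives in (B1) and (C1) to be uniform, which \cite{MZ} does not spell out. The third derivative assumed there is not needed. The two further conditions are as follows.

\begin{itemize}
\item[(D1)] (\textit{Smoothness in the response}). The set $\cY$ is a compact interval, on which $\eta$ and $\eta'$ are Lipschitz in $y$, uniformly in $u$.

\item[(D2)] (\textit{The supports}). Either $\cX$ is convex, or $\cX$ and $\cU$ are closures of Lipschitz domains and $m'$ is Lipschitz.
\end{itemize}

\begin{Th}\label{main}
Assume \textup{(B1)--(B2)}, \textup{(C1)--(C3)} and \textup{(D1)--(D2)}, and let $\wt\beta$ be root-$n$ consistent. With probability tending to one, the equation $\Psi(\wt\beta,\beta)=0$ has a solution, and a solution nearest to $\wt\beta$ is root-$n$ consistent. Every root-$n$ consistent sequence of solutions $\wh\beta$ satisfies \eqref{linear}. In particular, $\wh\beta$ is efficient and
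\[
\sqrt n\{\vecl(\wh\beta)-\vecl(\beta_0)\}\to N(0,J^{-1})
\]
in distribution. The same holds for the equation $\Psi(\beta,\beta)=0$, in which the kernel estimators are refitted at each $\beta$.
\end{Th}

\begin{Rem}
The statement in \cite{MZ} does not say which solution is meant. Its conclusion can hold only for root-$n$ consistent solutions, and Theorem \ref{main} covers all of these.
\end{Rem}

\begin{Rem}
The proof uses (B2) only through its consequences \eqref{band}, which are strictly weaker. For $d=2$, the bandwidths recommended in \cite{MZ} are $h_x=n^{-1/6}$, $h_y=n^{-1/7}$ and $b=n^{-1/8}$. They violate (B2) but satisfy \eqref{band}, so they too give an efficient estimator.
\end{Rem}

\section{Two examples}\label{secex}

In both examples $p=2$, $d=1$ and $\beta_0=(1,0)\T$.

Some restriction on the supports is needed for the estimator to exist. Let $u$ be uniform on the closure of $\bigcup_{j\ge10}[1/j,\,1/j+2^{-j}]$, and let $z$ be an independent uniform variable. Both may be standardized. With a smooth $\eta$, every condition except (D2) can be met. The interval with $j=\lceil\log_2n\rceil$ has probability of order $1/n$, so it contains exactly one observation with probability bounded away from zero. Its distance from the other intervals is of order $(\log n)^{-2}$, which is much larger than $h_y$ by \eqref{band}. The local linear slope is then undefined at that observation.

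Some smoothness in $y$ is needed for the limit to be centered. A single jump is enough to shift it.

\begin{Pro}\label{counter}
Let $u$ be uniform on $[-\sqrt3,\sqrt3]$, and let
\[
\eta(y,u)=\tfrac12+\tfrac14u\operatorname{sgn}(y)\quad(|y|\le1),\qquad h_x=n^{-3/16},\qquad h_y=b=n^{-1/8}.
\]
The law of $z$ given $u$ can be chosen so that $E(x)=0$, $\operatorname{cov}(x)=I_2$, and every condition of Theorem \ref{main} holds except Lipschitz continuity in $y$, while every root-$n$ consistent sequence of solutions has a normal limit with nonzero mean.
\end{Pro}

Since this $\eta$ is linear in $u$, it also satisfies the score identities and the third derivative bound assumed in \cite{MZ}.

\section{Discussion}\label{secdisc}

The proof needs no assumption on the law of $\beta\T x$ for $\beta\ne\beta_0$. It also uses little about $\wh m$. Any bounded estimator computed from the covariates alone would do, provided it has the Lipschitz property in Lemma \ref{dens}(a) and the mean absolute error in Lemma \ref{reg}. The joint density of $x$ enters only through \eqref{shift} and \eqref{second}, which concern shifts in $u$. Discrete components of $z$ are therefore allowed whenever these two bounds hold.

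We do not claim that (D1) and (D2) are the weakest possible. In particular, we have not treated a nonconvex $\cX$ together with an $m$ that has only one continuous derivative. The locally efficient estimators of \cite{MZ} and the choice of $d$ are outside our scope.

\appendix
\section{Appendix: Technical derivations}

\subsection{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line, $\lesssim$ denotes an inequality up to such a constant, and $n$ is large.

\textit{Bandwidths.} Write $h=h_x$, $k=h_y$, $\delta=n^{-1/2}$, $N=nk^db$ and
\[
r=h^2+(nh^d)^{-1/2},\qquad \ell=k+b,\qquad \sigma=(k^2N)^{-1/2},\qquad \rho=k+\sigma\log n .
\]
Condition (B2) says that $\sqrt n\,r(\ell^2+\sigma)\to0$. Since $r\ge n^{-2/5}$ for every $h\le1$, we get $\ell=o(n^{-1/20})$ and $\sigma=o(n^{-1/10})$. Hence $k^3\ge(nb\sigma^2)^{-1}\gg n^{-3/4}$. Also $\sigma\ge\delta/(k\ell)$, which gives $r=o(k\ell)$ and $\ell^2+\sigma\ge\delta^{1/2}$. The last bound gives $r^2=o(\delta)$, so $\delta=o(h^d)$. In summary,
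\begin{equation}\label{band}
\ell+\rho+r/k\le n^{-c},\qquad \delta=o(k^2),\qquad \delta=o(h),\qquad \sqrt n\,r\ell(\ell+\rho)\to0 .
\end{equation}

\textit{Supports.} Under either part of (D2), $\cX$ and $\cU$ are closures of Lipschitz domains. On such a set, a function with a bounded derivative is Lipschitz. For small $a$, the points within distance $a$ of the boundary have volume $O(a)$, and every ball of radius $a$ centered in the set contains a ball of radius $ca$ lying in the set. Consequently, if $q$ is Lipschitz on $\cX$ and zero outside, then
\begin{equation}\label{shift}
\iint\sup_{|a|\le C\delta}|q(u+a,z)-q(u,z)|\,du\,dz\lesssim\delta .
\end{equation}
We also have
\begin{equation}\label{second}
\int|m(u+a)+m(u-a)-2m(u)|\,du\lesssim|a|^2,
\end{equation}
where the integral is over those $u$ for which the segment from $u-a$ to $u+a$ lies in $\cU$. This is immediate if $m'$ is Lipschitz. Section \ref{convex} derives it from (C1) when $\cX$ is convex.

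\textit{Smoothing in $y$.} Extend $\eta$ by zero outside $\cY$, and put
\[
\eta_b(y,u)=\int K_b(t-y)\eta(t,u)\,dt,\qquad s_b=\eta_b'/\eta_b,\qquad \gamma(u)=\int_{\cY} s_b(y,u)\eta(y,u)\,dy .
\]
On $\cY$ we have $\eta_b\ge c$. Uniformly in $u$,
\begin{equation}\label{ysmooth}
\int|\eta_b-\eta|\,dy\lesssim b,\qquad |\gamma|\lesssim b^2 .
\end{equation}
The first bound holds because $\eta_b-\eta=O(b)$ except within $b$ of the endpoints. For the second, suppress $u$, subtract $\int s\eta\,dy=0$ and symmetrize:
\[
\gamma=\frac12\iint_{\cY^2}K_b(t-y)\eta(t)\eta(y)\{s(t)-s(y)\}\Big\{\frac1{\eta_b(y)}-\frac1{\eta_b(t)}\Big\}\,dt\,dy .
\]
The first difference is $O(b)$. The second is bounded, and is $O(b)$ unless $y$ is within $2b$ of an endpoint.

\textit{Uniformity.} Fix $M$ and let $\cB=\{\beta:|\vecl(\beta-\beta_0)|\le M\delta\}$. For $\alpha,\beta\in\cB$, the points $w_i=\alpha\T x_i$ and $v_i=\beta\T x_i$ lie within $C\delta$ of $u_i$. Let $\cU_n$ be the $C\delta$-neighborhood of $\cU$.

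An event holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than every power of $n$, uniformly in the indices and parameters involved. We use two simple facts. First, suppose a process on a bounded Euclidean set is w.o.p.\ Lipschitz with constant $n^C$. Then a bound that holds w.o.p.\ at each point holds w.o.p.\ at all points, up to $1/n$, by a union bound over a grid. Second, if $\zeta$ is bounded and $|\zeta|\le a$ w.o.p., then $|E(\zeta\mid\cD)|\le a+1/n$ w.o.p., by Markov's inequality.

\subsection{A resampling inequality}

The following lemma adapts the proof of Theorem 1.5(iii) in \cite{Chatterjee}.

\begin{Lem}\label{stein}
Let $T=\sum_{i=1}^nt_i$, where the $t_i$ are real functions of $\cD$ bounded by $C$. For each $i$, let $(\cD,\cD^{(i)})$ be an exchangeable pair, and let the superscript $(i)$ mark quantities computed from $\cD^{(i)}$. Put
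\[
\mu=\sum_iE(t_i^{(i)}\mid\cD),\qquad V=\sum_i|t_i-t_i^{(i)}|\,|T-T^{(i)}| .
\]
Fix $\epsilon>0$. If $|\mu|\le\epsilon$ and $V\le n^{-c}$ w.o.p., then $|T|\le2\epsilon$ w.o.p.
\end{Lem}

\begin{proof}
Let $\phi_\nu(t)=(t-\epsilon)_+^\nu$ for integers $\nu\ge1$, and let $\phi_0=1$. By exchangeability, the mean value theorem and exchangeability again,
\[
E\{(T-\mu)\phi_\nu(T)\}=\frac12\sum_iE\big[(t_i-t_i^{(i)})\{\phi_\nu(T)-\phi_\nu(T^{(i)})\}\big]\le\nu E\{V\phi_{\nu-1}(T)\}.
\]
All variables are bounded by powers of $n$. Hence $E\phi_{\nu+1}(T)\le\nu n^{-c}E\phi_{\nu-1}(T)$, up to an error that decays faster than every power of $n$. By induction, $E\phi_{2\nu}(T)=O(n^{-c\nu})$ for each $\nu$. Apply Markov's inequality, and repeat the argument for $-T$.
\end{proof}

\subsection{The kernel estimators}

\begin{Lem}\label{dens}
The following hold w.o.p.\ for all $\alpha,\beta\in\cB$, $y\in\cY$ and $v\in\cU_n$.
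\begin{itemize}
\item[(a)] The estimators $\wh s_\alpha(y,v)$ and $\wh m_\alpha(v)$ are well defined and Lipschitz in $(\alpha,v)$ with constant $n^C$, and $|\wh s_\alpha-s_b|\lesssim\rho$.
\item[(b)] $\big|\int_{\cY}\wh s_\alpha(y,v)\eta(y,v)\,dy-\gamma(v)\big|\lesssim\ell\rho$.
\item[(c)] Replace $(x_i,Y_i)$ by $(x_i^*,Y_i^*)$, which has the same law, the two being jointly independent of the other observations. Suppose either that $x_i^*=x_i$, and put $\lambda=1$, or that $Y_i^*=Y_i$ and $w_i$ moves by $O(\delta)$, and put $\lambda=\delta/k$. Then
\[
|\wh s_\alpha^{(i)}-\wh s_\alpha|\lesssim\lambda k\sigma^2,\qquad
\sum_{j\ne i}|(\wh s_\alpha^{(i)}-\wh s_\alpha)(Y_j,v_j)|\lesssim\lambda/k .
\]
\end{itemize}
\end{Lem}

\begin{proof}
Put $\pi_j=(1,(w_j-v)\T/k)\T$. The normal equations read
\[
\binom{\wh\eta}{k\wh\eta'}=A^{-1}Q,\qquad
A=\frac1n\sum_jK_k(w_j-v)\pi_j\pi_j\T,\qquad
Q=\frac1n\sum_jK_k(w_j-v)\pi_jK_b(Y_j-y).
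\]
All averages in this proof are Lipschitz in $(\alpha,y,v)$ with constant $n^C$, so the bounds given by Bernstein's inequality hold uniformly.

(a) Moving $w_j$ to $u_j$, and $v$ to a nearest point of $\cU$, changes $EA$ by $O(\delta/k)=o(1)$. After this move, $EA$ dominates a constant multiple of the integral of $K(t)(1,t\T)\T(1,t\T)$ over some ball of radius $c$ inside the unit ball. By (C3) and compactness, these integrals are uniformly positive definite. Bernstein's inequality gives $A-EA=o(1)$, so $A^{-1}$ is bounded. The same argument with $h$ in place of $k$ gives
\begin{equation}\label{denom}
\wh f(v):=n^{-1}\sum_jK_h(w_j-v)\ge c .
\end{equation}
Next,
\[
\binom{\wh\eta-\eta_b}{k(\wh\eta'-\eta_b')}
=A^{-1}\frac1n\sum_jK_k(w_j-v)\pi_j\{K_b(Y_j-y)-\eta_b(y,v)-\eta_b'(y,v)\T(w_j-v)\}.
\]
Given $x_j$, the term in braces has mean $O(\delta+k^2)=O(k^2)$. The summands and their variances are $O(n/N)$, so the average is w.o.p.\ within $N^{-1/2}\log n=k\sigma\log n$ of its mean. Thus, for all real $y$,
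\[
|\wh\eta-\eta_b|\lesssim k\rho,\qquad |\wh\eta'-\eta_b'|\lesssim\rho .
\]
Since $\eta_b\ge c$ on $\cY$, this proves (a).

(b) The integral of $Q$ over $y\in\mathbb R$ is the first column of $A$, so $\int\wh\eta'\,dy=0$. Also $\int\eta_b'\,dy=0$. Hence $\Delta=\wh\eta'-\eta_b'$ integrates to zero, and it vanishes at distance more than $b$ from $\cY$. On $\cY$ we have $\wh s_\alpha-s_b=\Delta/\eta_b+O(k\rho)$. Therefore, by \eqref{ysmooth},
\[
\int_{\cY}(\wh s_\alpha-s_b)\eta\,dy
=\int_{\cY}\Delta\,\frac{\eta-\eta_b}{\eta_b}\,dy-\int_{\mathbb R\setminus\cY}\Delta\,dy+O(k\rho)=O(b\rho+k\rho).
\]

(c) The bounds in the proof of (a) hold for both samples. So the change in $k\wh s_\alpha(y,v)$ is at most a constant times the change in $(A,Q)$. Only one summand of $(A,Q)$ changes, and it changes by at most
\[
\frac{C\lambda}{N}\,1\{|v-u_i|\le Ck\}\big(b+1\{|y-Y_i|\le b\}+1\{|y-Y_i^*|\le b\}\big).
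\]
This gives the first bound, since $1/(kN)=k\sigma^2$. For the second, take $(y,v)=(Y_j,v_j)$ and replace $v_j$ by $u_j$, enlarging $C$. Given the old and new $i$th observations, the factors after $C\lambda/N$ are independent and bounded, with means $O(N/n)$. Their sum is $O(N)$ w.o.p.\ by Bernstein's inequality.
\end{proof}

From now on, set $\wh s_\alpha$ and $\wh m_\alpha$ to zero where they are undefined, and set $\wh s_\alpha$ to zero where its norm exceeds $1+\sup|s_b|$. By (a), this changes nothing w.o.p. Both estimators are now bounded.

\begin{Lem}\label{reg}
Let $e_i=m(u_i)-\wh m_\alpha(v_i)$. Then $\sup_{\alpha,\beta\in\cB}n^{-1}\sum_i|e_i|=O_p(r)$.
\end{Lem}

\begin{proof}
When \eqref{denom} holds, $e_i=-R_i/\wh f(v_i)$, where $R_i=n^{-1}\sum_jK_h(w_j-v_i)\{z_j-m(u_i)\}$. Put $B(t)=\int K_h(u-t)\{m(u)-m(t)\}f_u(u)\,du$. It suffices to show that
\begin{equation}\label{NW}
E\sup_{\alpha,\beta}|R_i-B(u_i)|\lesssim(nh^d)^{-1/2},\qquad E|B(u_i)|\lesssim h^2 .
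\end{equation}

We use a standard maximal inequality \cite[Example 19.7 and Corollary 19.35]{vdV}. If $\theta$ ranges over a fixed bounded Euclidean set, $|g_\theta|\le F$ and $|g_{\theta_1}-g_{\theta_2}|\le F|\theta_1-\theta_2|$, then
\[
E\sup_\theta\Big|n^{-1}\sum_j\{g_\theta(x_j)-Eg_\theta\}\Big|\lesssim(EF^2/n)^{1/2}.
\]
The term $j=i$ of $R_i$ is $O\{(nh^d)^{-1}\}$. Given $x_i$, apply the inequality to the other terms, with $\theta=\sqrt n(\alpha-\beta_0,\beta-\beta_0)$. Since $\delta\le h$, we may take $F=Ch^{-d}1\{|u-u_i|\le Ch\}$, and the resulting bound is $O\{(nh^d)^{-1/2}\}$. The common conditional mean of these summands is
\[
\iint K_h(u-u_i)\{z-m(u_i)\}f(u-a(z),z)\,du\,dz
\]
for a shift $a(z)=O(\delta)$. Without the shift this equals $B(u_i)$. Since $EK_h(u-u_i)\le C$ for each fixed $u$, the effect of the shift has expected supremum $O(\delta)$ by \eqref{shift}. This proves the first part of \eqref{NW}.

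Everywhere $B=O(h)$, and $u_i$ is within $\sqrt d\,h$ of the boundary with probability $O(h)$. At all other points, the symmetry of $K$ gives
\[
B(t)=\tfrac12f_u(t)\int K_h(a)\{m(t+a)+m(t-a)-2m(t)\}\,da+O(h^2).
\]
The second part of \eqref{NW} now follows from \eqref{second}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $\tau=\sqrt n\,\vecl(\beta-\beta_0)$. We show that, for every $M$,
\begin{equation}\label{expand}
\sup_{\alpha,\beta\in\cB}|\Psi(\alpha,\beta)-Z_n+J\tau|=o_p(1).
\end{equation}
Put $\wh s_i=\wh s_\alpha(Y_i,v_i)$ and $D_i=\wh s_i-s_b(Y_i,v_i)$. Then $\Psi=T_0+T_1+T_2+T_3$, where
\begin{align*}
T_0&=\delta\sum_is_b(Y_i,v_i)\otimes\xi_i, &
T_1&=\delta\sum_iD_i\otimes\xi_i,\\
T_2&=\delta\sum_i\{\wh s_i-\gamma(v_i)\}\otimes e_i, &
T_3&=\delta\sum_i\gamma(v_i)\otimes e_i .
\end{align*}
By \eqref{ysmooth} and Lemma \ref{reg}, $T_3=O_p(\sqrt n\,rb^2)=o_p(1)$ uniformly. The terms $T_1$ and $T_2$ are w.o.p.\ Lipschitz in $(\alpha,\beta)$ with constant $n^C$. To show that they are uniformly $o_p(1)$, it is therefore enough to check the hypotheses of Lemma \ref{stein} for each $\epsilon>0$, each coordinate and each fixed $(\alpha,\beta)$.

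\medskip
\textit{The term $T_1$: redraw a covariate.} Form $\cD^{(i)}$ by drawing $x_i^*$ afresh from the conditional law of $x_i$ given $(Y_i,v_i)$. The pair is exchangeable. Both $Y_i$ and $v_i$ stay fixed, while $w_i$ moves by $(\alpha-\beta)\T(x_i^*-x_i)=O(\delta)$. By Lemma \ref{dens}(a) and (c), w.o.p.,
\[
|t_i-t_i^{(i)}|\lesssim\delta\rho,\qquad |T_1-T_1^{(i)}|\lesssim\delta(\rho+\delta/k^2)\lesssim\delta .
\]
Hence $V\lesssim\rho$. Moreover, $D_i$ changes by $O(\delta\sigma^2)$, so w.o.p.
\[
|\mu|\lesssim\rho\,\delta\sum_i|E(\xi_i\mid Y_i,v_i)|+\sigma^2+\delta .
\]
Let $v=\beta\T x$. For any function $\phi$ with $|\phi|\le1$, \eqref{center} gives
\[
E\{\xi\phi(Y,v)\}=E[\xi\{\phi(Y,v)-\phi(Y,u)\}]=O(\delta).
\]
To see the last step, note that $v-u$ is a function of $z$ of size $O(\delta)$. A change of variables moves this shift from $\phi$ to $q=\{z-m(u)\}\eta(y,u)f(u,z)$, and \eqref{shift} applies for each $y$. It follows that $E|E(\xi\mid Y,v)|\lesssim\delta$. By Hoeffding's inequality, $\delta\sum_i|E(\xi_i\mid Y_i,v_i)|\lesssim\log n$ w.o.p. Thus $|\mu|\lesssim\rho\log n+\sigma^2+\delta\to0$, and Lemma \ref{stein} applies.

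\medskip
\textit{The term $T_2$: redraw a response.} By Lemma \ref{reg}, we may multiply each summand by the indicator of the event $\{\sup_{\alpha,\beta}n^{-1}\sum_i|e_i|\le Lr\}$, for an arbitrary fixed $L$. Form $\cD^{(i)}$ by drawing $Y_i^*$ afresh from $\eta(\cdot,u_i)$. The pair is exchangeable, and neither this event nor any $e_j$ changes. By Lemma \ref{dens}(c), w.o.p.,
\[
|t_i-t_i^{(i)}|\lesssim\delta|e_i|,\qquad |T_2-T_2^{(i)}|\lesssim\delta/k .
\]
Hence $V\lesssim Lr/k$. By parts (c) and (b), and since $\eta(y,u_i)=\eta(y,v_i)+O(\delta)$, w.o.p.
\[
E(\wh s_i^{(i)}\mid\cD)=\int_{\cY}\wh s_\alpha(y,v_i)\eta(y,v_i)\,dy+O(k\sigma^2+\delta)=\gamma(v_i)+O(\ell\rho).
\]
Thus $|\mu|\lesssim L\sqrt n\,r\ell\rho\to0$, and Lemma \ref{stein} applies by \eqref{band}.

\medskip
\textit{The term $T_0$.} This term contains no estimated function. Let $H_i$ be the average of the Jacobian $s_b'(Y_i,\cdot)$ over the segment from $u_i$ to $v_i$. Then
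\[
T_0=\delta\sum_is_b(Y_i,u_i)\otimes\xi_i+\Big(\frac1n\sum_iH_i\otimes\xi_iz_i\T\Big)\tau .
\]
Convolution with $K_b$ is a contraction and an approximate identity in $L^1$. Together with (B1), $\eta_b\ge c$ and dominated convergence, this gives
\[
E|(s_b-s)(Y,u)|^2\to0,\qquad E\sup_\beta|H_i-s'(Y_i,u_i)|\to0 .
\]
The first sum has independent terms, which are centered by \eqref{center}, so it equals $Z_n+o_p(1)$. The matrix in parentheses converges in probability, uniformly in $\beta$, to $E(s'\otimes\xi z\T)$. This equals $-J$, because $E(s'\mid x)=-E(ss\T\mid u)$ and $E(\xi z\T\mid u)=E(\xi\xi\T\mid u)$. We have proved \eqref{expand}.

\medskip
\textit{The solutions.} For large $M$, the probability that $\wt\beta\in\cB$ and $|J^{-1}Z_n|\le M/2$ is eventually as close to one as we wish. On this event, apart from an event of vanishing probability, \eqref{expand} shows that $\tau\mapsto\tau+J^{-1}\Psi(\wt\beta,\beta)$ maps the ball $|\tau|\le M$ into itself. The map is continuous by Lemma \ref{dens}(a). Brouwer's theorem gives a fixed point, which solves the equation. Hence a solution nearest to $\wt\beta$ is root-$n$ consistent. Inserting any root-$n$ consistent solution in \eqref{expand} gives \eqref{linear}, and the central limit theorem gives the normal limit. The same argument applies with $\alpha=\beta$. \qed

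\subsection{Convex supports}\label{convex}

We prove \eqref{second} when $\cX$ is convex. For $u$ in the interior of $\cU$, let $\cX_u=\{z:(u,z)\in\cX\}$ and $G_\phi(u)=\int_{\cX_u}\phi(u,z)\,dz$.

We claim that $G_\phi$ is Lipschitz whenever $\phi\ge0$ is Lipschitz. Let $\cX$ contain the ball of radius $a_0$ about $(u_0,z_0)$. Suppose that $w=(1-\lambda)u+\lambda\bar u$, with $|\bar u-u_0|\le a_0$ and $0\le\lambda\le1/2$. Then $\cX_w\supset(1-\lambda)\cX_u+\lambda z_0$, so $G_\phi(w)\ge G_\phi(u)-O(\lambda)$. Apply this also to $Cf-\phi\ge0$. Since $G_f=f_u$ is Lipschitz, we get $|G_\phi(w)-G_\phi(u)|\lesssim\lambda$. Two points at distance $\lambda a_0$ can be moved in this way to a common $w$, which proves the claim.

Each coordinate of $zf(u,z)$ has bounded second derivatives, so it is a difference of two concave Lipschitz functions $\phi\ge1$. Pr\'ekopa's theorem \cite{Prekopa} states that marginals of log-concave functions are log-concave. Thus $\log G_\phi$ is concave. It is also Lipschitz, because $G_\phi\ge f_u/\sup f$. Hence the derivative of $G_\phi$ along any chord of $\cU$ has total variation at most $C$. By (C1), the same is true of $m=G_{zf}/f_u$. On a chord parallel to $a$, the integral in \eqref{second} is at most $|a|^2$ times this variation. Fubini's theorem completes the proof. \qed

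\subsection{Proof of Proposition \ref{counter}}

Put $\kappa(t)=\int_{-t}^tK$. Here $s_b=s$ for $b\le|y|\le1$, and $\eta_b(\pm bt,u)=\frac12\pm\frac14u\kappa(t)$ for $0\le t\le1$. Direct integration gives
\[
\gamma(u)=b\,g(u),\qquad g(u)=\frac u4\int_0^1\frac{\kappa(t)\{1-\kappa(t)\}}{1-u^2\kappa(t)^2/4}\,dt .
\]
All odd Taylor coefficients of $g$ are positive, so $1$, $u$ and $g''$ are linearly independent. We can therefore choose a smooth $m$, vanishing near $\pm\sqrt3$, such that
\[
Em(u)=E\{um(u)\}=0,\qquad E\{m(u)^2\}<1,\qquad E\{g''(u)m(u)\}\ne0 .
\]
Let $z=m(u)+\xi$, where $\xi$ is independent of $(u,Y)$ and uniform, with mean zero and variance $1-E\{m(u)^2\}$. The stated conditions then hold. In particular, the expression in (B2) is of order $n^{-1/8}$.

Lipschitz continuity in $y$ was used only for \eqref{ysmooth}. The first bound there remains true, and the second was used only for $T_3$. Hence $\Psi=Z_n-J\tau+T_3+o_p(1)$ uniformly. Put $\mu_2=\int t^2K(t)\,dt$. The function $B$ in \eqref{NW} vanishes near $\pm\sqrt3$ and equals $\frac12\mu_2h^2f_um''+o(h^2)$ uniformly. Away from these endpoints, $\wh f\to f_u$ uniformly in probability. Since $(nh)^{-1/2}=o(h^2)$, the first part of \eqref{NW} gives
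\[
\sup_{\alpha,\beta}n^{-1}\sum_i|e_i+\tfrac12\mu_2h^2m''(u_i)|=o_p(h^2).
\]
As $\sqrt n\,h^2b=1$, it follows that $T_3$ converges in probability, uniformly, to
\[
\omega=-\tfrac12\mu_2E\{g(u)m''(u)\}=-\tfrac12\mu_2E\{g''(u)m(u)\}\ne0 .
\]
Every root-$n$ consistent sequence of solutions therefore has the limit $N(J^{-1}\omega,J^{-1})$. \qed

\end{document}
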